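\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}
  {-3.5ex\@plus-1ex\@minus-.2ex}{2.3ex\@plus.2ex}{\normalfont\large\scshape}}
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}
  {3.25ex\@plus1ex\@minus.2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\DeclareMathOperator\coker{coker}
\DeclareMathOperator\im{im}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\ad{ad}
\newcommand\UU{\mathbf U}
\newcommand\out{\mathrm{out}}
\newcommand\iin{\mathrm{in}}

\begin{document}
\title{A short proof of the Weyl group symmetry\\of semicanonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Baumann proved that the semicanonical basis attached to a symmetric
Kac-Moody algebra is compatible with the simple reflections. We derive
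his theorem by extracting one homogeneous component from a relation in
$\mathrm{SL}_2$. The same relation gives his finer formula on arbitrary
nilpotent modules over the preprojective algebra.
\end{abstract}

\section{Introduction}
\subsection{}
Let $\mathfrak g$ be a symmetric Kac-Moody algebra over $\mathbb Q$, with
Chevalley generators $e_j,h_j,f_j$ and simple roots $\alpha_j$ ($j\in I$).
We write $\UU$ for its enveloping algebra, $\UU^+$ for the subalgebra
generated by the $e_j$, and $x^{(n)}$ for $x^n/n!$.

One index $i\in I$ is fixed throughout. The derivations $E=\ad e_i$ and
$F=\ad f_i$ of $\UU$ are locally nilpotent, and the automorphism
$$T_i=\exp(-E)\exp(F)\exp(-E)$$
lifts the simple reflection
$s_i:\nu\mapsto\nu-\langle h_i,\nu\rangle\alpha_i$. It carries
$\UU^+_i=\UU^+\cap T_i^{-1}(\UU^+)$ onto
${}_i\UU^+=\UU^+\cap T_i(\UU^+)$. Let $\pi_i$ be the projection of $\UU^+$
onto $\UU^+_i$ along $\UU^+e_i$, and let ${}_i\pi$ be the projection onto
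${}_i\UU^+$ along $e_i\UU^+$.

Lusztig \cite{Lusztig96} showed that $T_i$ matches the two projections of
the canonical basis. Baumann \cite{Baumann11} showed the same for the
semicanonical basis of \cite{Lusztig00}. We give a short proof of the
latter theorem.

\subsection{}
The semicanonical basis $\{S(b)\}$ is indexed by the crystal
$B=B(-\infty)$, see \cite{KashiwaraSaito97}. In this crystal,
$\tilde e_i$ never gives $0$, and
$$\varphi_i(b)=\max\{n\mid\tilde f_i^{\,n}b\neq0\},\qquad
\varepsilon_i(b)=\varphi_i(b)-\langle h_i,\wt b\rangle.$$
The antiautomorphism $*$ of $\UU^+$ fixing every $e_j$ induces an
involution of $B$. Conjugating $\tilde e_i$ and $\tilde f_i$ by it gives
operators $\tilde e_i^*$ and $\tilde f_i^*$. Put
$B_i=\{b\mid\varphi_i(b^*)=0\}$ and ${}_iB=\{b\mid\varphi_i(b)=0\}$.
Saito's reflection (\cite{Saito94}, Corollary~3.4.8) is the bijection
$$\sigma_i:B_i\to{}_iB,\qquad
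\sigma_ib=(\tilde e_i^*)^{\varepsilon_i(b)}\,\tilde f_i^{\,\varphi_i(b)}\,b.$$

The theorem to be proved is
\begin{equation}
\label{eq:Main}
T_i\bigl(\pi_i(S(b))\bigr)={}_i\pi\bigl(S(\sigma_ib)\bigr)
\qquad\text{for all }b\in B_i.
\end{equation}
Let $\delta_b$ be the linear form on $\UU^+$ that takes the coefficient of
$S(b)$. We will reach (\ref{eq:Main}) through its dual version
\begin{equation}
\label{eq:Dual}
\langle\delta_b,u\rangle=\langle\delta_{\sigma_ib},T_i(u)\rangle
\qquad\text{for all }b\in B_i\text{ and }u\in\UU^+_i.
\end{equation}

\subsection{}
In \cite{Baumann11}, equation (\ref{eq:Dual}) comes from a formula about
modules over the preprojective algebra, recalled below as
(\ref{eq:Modules}). That formula is reduced to the case of a star-shaped
graph. There it is checked by describing varieties of filtrations in
coordinates and computing their Euler characteristics.

The closest earlier work is Theorem~3.3 of Baumann, Kamnitzer and Knutson
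\cite{BKK21}, which extends the compatibility with $T_i$ to all biperfect
bases when $\mathfrak g$ is finite dimensional. The idea that the formal
properties listed in section~\ref{ss:Basis} suffice is therefore theirs.
Nor do we claim the auxiliary crystal element of section~\ref{ss:Crystal},
which can be read off the known description of $B$ under the starred and
unstarred operators (\cite{TingleyWebster16}, Proposition~1.4;
\cite{BKK21}, section~3.1). We have compared our argument with the
statement of their theorem, but not with the text of its proof.

The simplification offered here is in the treatment of $T_i$. All we need
to know about it is the congruence (\ref{eq:Key}), and
section~\ref{se:Relation} obtains this from a single conjugation. The
argument uses no formula for $T_i$ on generators, no decomposition into
simple $\mathfrak{sl}_2$-modules and no binomial identity, and it works in
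any Kac-Moody type. Section~\ref{se:Proof} deduces the theorem.
Section~\ref{se:Modules}, which the theorem does not need, recovers
(\ref{eq:Modules}) from the same congruence. That formula covers
non-generic modules, so it goes beyond a statement about bases.

\section{A commutation relation}
\label{se:Relation}
\subsection{}
Let $u\in\UU^+_i$ have weight $\nu$, and let $k,l\geq0$ be integers with
$l-k=\langle h_i,\nu\rangle$. We claim that
\begin{equation}
\label{eq:Key}
u\,e_i^{(k)}\equiv e_i^{(l)}\,T_i(u)
\qquad\text{modulo}\quad e_i^{l+1}\UU^++\UU^+e_i^{k+1}.
\end{equation}

\subsection{}
\label{ss:Standard}
We use two standard facts. The first is that $\UU^+_i$ is stable under $F$
and $T_i$. Indeed, let $\mathfrak m$ be the sum of the root spaces for the
positive roots other than $\alpha_i$. Each of these roots involves some
$\alpha_j$ with $j\neq i$, so the Lie algebra $\mathfrak m$ is stable under
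$E$ and $F$, hence under $T_i^{\pm1}$. The algebras $\UU^+$ and
$T_i^{\pm1}(\UU^+)$ are the enveloping algebras of
$\mathfrak m\oplus\mathbb Qe_i$ and $\mathfrak m\oplus\mathbb Qf_i$. By the
Poincar\'e-Birkhoff-Witt theorem, $\UU^+_i={}_i\UU^+=U(\mathfrak m)$.

The second fact is that
\begin{equation}
\label{eq:SL2}
T_i=\exp(F)\exp(-E)\exp(F).
\end{equation}
This holds because the adjoint action of $(e_i,h_i,f_i)$ on $\UU$
integrates to $\mathrm{SL}_2$, where
$$\begin{pmatrix}1&-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&-1\\0&1\end{pmatrix}
=\begin{pmatrix}0&-1\\1&0\end{pmatrix}
=\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$

\subsection{}
We now prove (\ref{eq:Key}). In the completion $\prod_\mu\UU^+_\mu$ of
$\UU^+$ for the weight grading, $\exp(-E)$ is the conjugation
$v\mapsto\exp(-e_i)\,v\,\exp(e_i)$. So (\ref{eq:SL2}), applied to $u$, can
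be written
$$\bigl(\exp(F)\,u\bigr)\cdot\exp(e_i)
=\exp(e_i)\cdot\bigl(\exp(-F)\,T_i(u)\bigr).$$
The component of weight $\nu+k\alpha_i=s_i\nu+l\alpha_i$ of this equality is
$$\sum_{p\geq0}F^{(p)}(u)\;e_i^{(k+p)}
=\sum_{p\geq0}(-1)^p\,e_i^{(l+p)}\;F^{(p)}(T_i(u)).$$
By section~\ref{ss:Standard}, the elements $F^{(p)}(u)$ and
$F^{(p)}(T_i(u))$ lie in $\UU^+$. The terms with $p>0$ thus belong to
$\UU^+e_i^{k+1}$ on the left and to $e_i^{l+1}\UU^+$ on the right. The terms
with $p=0$ give (\ref{eq:Key}).

\section{Proof of (\ref{eq:Main})}
\label{se:Proof}
\subsection{}
\label{ss:Basis}
We need the following basic properties of the semicanonical basis
(\cite{Lusztig00}, sections~2 and~3, with the indexing given by
Theorem~5.3.2 of \cite{KashiwaraSaito97}). For $n\geq0$:
\begin{itemize}
\item[(a)]
the elements $S(d)$ with $\varphi_i(d)\geq n$ form a basis of $e_i^n\UU^+$;
\item[(b)]
if $\varphi_i(d)=0$, then $e_i^{(n)}S(d)\equiv S(\tilde e_i^{\,n}d)$ modulo
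$e_i^{n+1}\UU^+$;
\item[(c)]
$S(d)$ has weight $\wt d$, and $*$ sends it to $S(d^*)$.
\end{itemize}

Let $c\in B$, $l=\varphi_i(c)$ and $k=\varphi_i(c^*)$. In dual terms, these
properties say that $\delta_c$ vanishes on $e_i^{l+1}\UU^++\UU^+e_i^{k+1}$
and that, for all $v\in\UU^+$,
\begin{equation}
\label{eq:Strip}
\langle\delta_c,e_i^{(l)}v\rangle=\langle\delta_{\tilde f_i^{\,l}c},v\rangle,
\qquad
\langle\delta_c,v\,e_i^{(k)}\rangle=\langle\delta_{(\tilde f_i^*)^kc},v\rangle.
\end{equation}
Indeed, (a) gives the vanishing on $e_i^{l+1}\UU^+$. For $v=S(d)$, the first
equality follows from (b) if $\varphi_i(d)=0$, and both of its sides are
zero by (a) otherwise. The right-handed statements follow by (c).

\subsection{}
\label{ss:Crystal}
Kashiwara's embedding theorem (\cite{Kashiwara93}, Theorem~2.2.1), with the
tensor product rule written out in the conventions of $B(-\infty)$, gives
the following. If $b\in B_i$, then $\varepsilon_i(b)\geq0$,
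$\tilde f_ib\in B_i\cup\{0\}$, and
$$\tilde f_i\,(\tilde e_i^*)^m\,b=(\tilde e_i^*)^m\,\tilde f_i\,b
\qquad\text{for }0\leq m\leq\varepsilon_i(b),$$
where all operators send $0$ to $0$.

Fix $b\in B_i$, and set
$$k=\varepsilon_i(b),\qquad l=\varphi_i(b),\qquad c=(\tilde e_i^*)^k\,b.$$
Since $\tilde f_i$ increases $\varepsilon_i$, the rule above can be iterated,
and $\tilde f_i^{\,n}c=(\tilde e_i^*)^k\tilde f_i^{\,n}b$ for all $n\geq0$.
Therefore
\begin{equation}
\label{eq:Corner}
\varphi_i(c)=l,\quad\tilde f_i^{\,l}c=\sigma_ib,\qquad
\varphi_i(c^*)=k,\quad(\tilde f_i^*)^kc=b,
\end{equation}
the last two equalities being immediate from the definition of $c$.

\subsection{}
Let $u\in\UU^+_i$ be homogeneous. If its weight is not $\wt b$, then both
sides of (\ref{eq:Dual}) are zero, as $\wt\sigma_ib=s_i\wt b$. If its weight
is $\wt b$, then (\ref{eq:Key}) applies, because
$l-k=\langle h_i,\wt b\rangle$. The form $\delta_c$ vanishes on the subspace
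that appears in (\ref{eq:Key}), so (\ref{eq:Strip}) and (\ref{eq:Corner})
give
$$\langle\delta_b,u\rangle
=\langle\delta_c,u\,e_i^{(k)}\rangle
=\langle\delta_c,e_i^{(l)}\,T_i(u)\rangle
=\langle\delta_{\sigma_ib},T_i(u)\rangle.$$
This proves (\ref{eq:Dual}).

Now take $u=\pi_i(S(b))$. For each $b'\in B_i$, the form $\delta_{b'}$
vanishes on $\UU^+e_i$, whence
$$\langle\delta_{\sigma_ib'},T_i(u)\rangle
=\langle\delta_{b'},u\rangle
=\langle\delta_{b'},S(b)\rangle
=\langle\delta_{\sigma_ib'},S(\sigma_ib)\rangle.$$
As $\sigma_ib'$ runs over ${}_iB$, the difference $T_i(u)-S(\sigma_ib)$
involves only elements $S(d)$ with $\varphi_i(d)>0$. By (a), it lies in
$e_i\UU^+$. Since $T_i(u)\in{}_i\UU^+$, applying ${}_i\pi$ yields
(\ref{eq:Main}). The proof of the theorem is complete.

\subsection{}
The canonical basis $\{G(b)\}$ of $\UU^+$ also satisfies (a)--(c)
(\cite{Lusztig93}, chapter~14), so the same proof gives (\ref{eq:Main})
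with $G$ in place of $S$. Evaluating (\ref{eq:Dual}) for $b'$ at
$\pi_i(G(b))$, we recover the symmetry of the transition matrix noted in
\cite{Baumann11}:
$$\langle\delta_{b'},G(b)\rangle
=\langle\delta_{\sigma_ib'},G(\sigma_ib)\rangle
\qquad\text{for all }b,b'\in B_i.$$

\section{Modules over the preprojective algebra}
\label{se:Modules}
\subsection{}
Let $H$ be the set of oriented edges of the Dynkin graph of $\mathfrak g$,
with source $s$, target $t$ and reversal $h\mapsto h^*$. Choose signs with
$\varepsilon(h^*)=-\varepsilon(h)$. A module $M$ over the preprojective
algebra consists of finite dimensional complex vector spaces $M_j$ and maps
$M_h:M_{s(h)}\to M_{t(h)}$ that satisfy
$\sum_{s(h)=j}\varepsilon(h)M_{h^*}M_h=0$ at each vertex $j$. It is called
nilpotent if its composition factors are among the one-dimensional modules
$S_j$.

Put $\widetilde M=\bigoplus_{s(h)=i}M_{t(h)}$. The arrows incident to $i$
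assemble into two maps
$$M_\iin=(M_{h^*}):\widetilde M\to M_i,\qquad
M_\out=(\varepsilon(h)M_h):M_i\to\widetilde M.$$
The relation at $i$ is $M_\iin M_\out=0$. The other relations involve these
two maps only through the product $M_\out M_\iin$.

The reflected module $N=\Sigma_i^*M$ of \cite{BaumannKamnitzer12} agrees
with $M$ away from $i$. At $i$, one takes $N_i=\coker M_\out$, with $N_\iin$
the quotient map and $N_\out$ determined by $N_\out N_\iin=M_\out M_\iin$.

\subsection{}
\label{ss:Forms}
Lusztig's realization of $\UU^+$ by constructible functions
\cite{Lusztig00} attaches to each nilpotent module $M$ a linear form
$\delta_M$ on $\UU^+$. It depends only on the isomorphism class of $M$, and
it vanishes in all weights except $\sum_j(\dim M_j)\alpha_j$. One has
$\langle\delta_{S_i^{\oplus n}},e_i^{(n)}\rangle=1$ and
$$\langle\delta_M,v'v''\rangle=\int_{X\subseteq M}
\langle\delta_{M/X},v'\rangle\,\langle\delta_X,v''\rangle,$$
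where the integral over submodules is taken with respect to the Euler
characteristic.

Let $C$ be a nilpotent module, and put $l=\dim\coker C_\iin$ and
$k=\dim\ker C_\out$. There is exactly one submodule $C'$ with
$C/C'\cong S_i^{\oplus l}$, and $C$ has no quotient isomorphic to
$S_i^{\oplus(l+1)}$. Likewise, there is exactly one submodule
$C''\cong S_i^{\oplus k}$, and none isomorphic to $S_i^{\oplus(k+1)}$.
Integrating over the empty set or over a point, we find that $\delta_C$
vanishes on $e_i^{l+1}\UU^++\UU^+e_i^{k+1}$ and that, for all $v\in\UU^+$,
\begin{equation}
\label{eq:StripMod}
\langle\delta_C,e_i^{(l)}v\rangle=\langle\delta_{C'},v\rangle,\qquad
\langle\delta_C,v\,e_i^{(k)}\rangle=\langle\delta_{C/C''},v\rangle.
\end{equation}

\subsection{}
Let $M$ be a nilpotent module with $M_\out$ injective, and let
$\nu=\sum_j(\dim M_j)\alpha_j$. Baumann's formula (\cite{Baumann11},
section~3.6) states that
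\begin{equation}
\label{eq:Modules}
\langle\delta_M,u\rangle=\langle\delta_{\Sigma_i^*M},T_i(u)\rangle
\qquad\text{for all }u\in\UU^+_i\text{ of weight }\nu.
\end{equation}

To prove it, write $N=\Sigma_i^*M$. Let $C$ agree with $M$ away from $i$,
and set
$$C_i=N_i\oplus M_i,\qquad
C_\iin=\begin{pmatrix}N_\iin\\0\end{pmatrix},\qquad
C_\out=\begin{pmatrix}N_\out&M_\out\end{pmatrix}.$$
Then $C_\out C_\iin=M_\out M_\iin$ and $\im C_\out=\im M_\out=\ker C_\iin$,
so $C$ is a module.

Since $M_\out$ is injective, the map $M_\out^{-1}C_\out:C_i\to M_i$ is
defined and surjective, with kernel $\ker C_\out$. Together with the identity
at the other vertices, it defines a morphism of modules from $C$ onto $M$
whose kernel is a sum of copies of $S_i$. Thus $C$ is nilpotent, and in the
notation of section~\ref{ss:Forms}, we have $C/C''\cong M$ and $k=\dim N_i$.
On the other hand $\im C_\iin=N_i$, so $C'=N$ and $l=\dim M_i$. Finally
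$$l-k=2\dim M_i-\dim\widetilde M=\langle h_i,\nu\rangle.$$
Equations (\ref{eq:Key}) and (\ref{eq:StripMod}) now give
$$\langle\delta_M,u\rangle
=\langle\delta_C,u\,e_i^{(k)}\rangle
=\langle\delta_C,e_i^{(l)}\,T_i(u)\rangle
=\langle\delta_N,T_i(u)\rangle,$$
which is (\ref{eq:Modules}).

\end{document}
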